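# A short proof of the Shen–Voll formulae for the zeta functions of higher Heisenberg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Voll gave three explicit formulae for the subalgebra zeta function of the higher Heisenberg algebra over a compact discrete valuation ring. We prove all three by elementary means. The main observation is that the relevant lattice series, evaluated at $s=m$, is essentially a moment of the kernel size of a random alternating $m\times m$ matrix. Computing this moment with the Smith normal form gives the type B formula. The fact that alternating matrices have even rank then gives the $(n+1)$-term formula. The $2^n$-term formula follows by a classical symmetrization.

## 1. Introduction

Let $\mathfrak o$ be a compact discrete valuation ring of any characteristic, with uniformizer $\pi$ and residue field of size $q$. Fix $n\ge1$. Give $L=\mathfrak o^n\oplus\mathfrak o^n$ the symplectic form $\omega((u,v),(u',v'))=u\cdot v'-v\cdot u'$. The Heisenberg algebra of degree $n$ is $\mathfrak h_n(\mathfrak o)=L\oplus\mathfrak o$, with bracket $[(l,\alpha),(l',\alpha')]=(0,\omega(l,l'))$. Its subalgebra zeta function is
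$$\zeta(s)=\sum_{\mathfrak a}[\mathfrak h_n(\mathfrak o):\mathfrak a]^{-s},$$
summed over the $\mathfrak o$-subalgebras of finite index. We regard it as a power series in $T=q^{-s}$.

### Notation

Put $[n]=\{1,\dots,n\}$, $[n]_0=[n]\cup\{0\}$, $(z;q)_k=\prod_{i=0}^{k-1}(1-zq^i)$ and $[k]_t!=(t;t)_k/(1-t)^k$. For $J=\{j_1<\dots<j_l\}\subseteq[n]_0$ let
$$\binom nJ_t=\frac{[n]_t!}{[j_1]_t!\,[j_2-j_1]_t!\cdots[n-j_l]_t!}.$$
This is unchanged if we add $0$ or $n$ to $J$, or replace $J$ by $n-J$. The *Igusa function* is
$$I_n(t;X_1,\dots,X_n)=\sum_{J\subseteq[n]}\binom nJ_t\prod_{j\in J}\frac{X_j}{1-X_j}.$$

Let $\mathcal W_n$ be the set of $w=(w_1,\dots,w_n)$ with $w_k\in\{w_{k-1},\,2k-1-w_{k-1}\}$ for all $k\in[n]$, where $w_0=0$. For $w\in\mathcal W_n$ put
$$C(w)=\prod_{k=1}^n\frac1{1-q^{2k-1-2w_k}},\qquad X_k(w)=q^{w_1+\dots+w_k+2k(n-k)}T^k .$$

Let $B_n$ be the group of signed permutations, with Coxeter generators $s_0,\dots,s_{n-1}$ and length function $\ell$. For $g\in B_n$, let $\operatorname{neg}(g)$ be the number of negative entries. Let $\operatorname{Des}(g)=\{0\le i<n: g(i)>g(i+1)\}$, where $g(0)=0$. Finally put $\gamma_i=2n+\binom{n+1}2-\binom{i+1}2$.

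**Theorem 1** (Shen–Voll [SV, Theorems A, B, C]). *For all $n$ and $\mathfrak o$,*
$$\zeta(s)=\sum_{w\in\mathcal W_n}C(w)\,\frac{I_n\big(q^{-2};X_1(w),\dots,X_n(w)\big)}{1-q^{2n}T\,X_n(w)},\tag{A}$$
$$\zeta(s)=\sum_{r=0}^n\frac1{1-q^{2n+r(2n+1-r)/2}T^{n+1}}\cdot\frac{(-q)^r(1-q^{2n-2r+1})(q^2;q^2)_n}{(q;q)_{2n-r+1}(q;q)_r\,(q^rT;q^2)_{n-r}(q^{2n-r}T;q)_r},\tag{B}$$
$$\zeta(s)=\frac{\sum_{g\in B_n}q^{-\ell(g)}(-q^nT)^{\operatorname{neg}(g)}\prod_{i\in\operatorname{Des}(g)}q^{\gamma_i}T^{n+1}}{(T;q)_{2n}\prod_{i=0}^n(1-q^{\gamma_i}T^{n+1})}.\tag{C}$$

The fraction in (A) is the "augmented Igusa function" of [SV]. Formula (C) is their expression by a type B Igusa function, written out.

### Previous work

The case $n=1$ is due to Grunewald, Segal and Smith [GSS, Prop. 8.1]. The case $n=2$ is due to Woodward (see [dSW, Thm. 2.22]), and $n=3$ to Klopsch and Voll (recorded in [Be]).

To my knowledge, the only proof for general $n$ is that of [SV, §§2–8]. It has three stages.

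- Formula (A) comes from counting lattices by symplectic type. This uses the Hecke module of alternating matrices and its Satake transform [HS, SvP], together with a count of Lagrangian submodules.
- Formula (B) is derived from (A) by a long induction through an auxiliary model on the cosets $S_n/S_k$.
- Formula (C) is derived from (B) by a residue factorization and $q$-hypergeometric summations.

### What is new

We give a new and much shorter proof of Theorem 1, in the order (C), (B), (A). It rests on a single rational function with two interpretations. Put
$$x_d=q^{d(2n+1-d)/2}\qquad(d\ge0),$$
and define polynomials $G_c(T)$ by
$$\mathcal G(T,U)=\sum_{c\ge0}G_c(T)U^c=\sum_{J\subseteq[n]_0}\binom nJ_{1/q}(T;q)_{\max(J\cup\{0\})}\prod_{r\in J}\frac{x_rU}{1-x_rU}.\tag{1}$$
Write $\operatorname{Alt}_m(R)$ for the set of alternating $m\times m$ matrices over a ring $R$, meaning skew-symmetric with zero diagonal.

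**Theorem 2.**

1. *For all $c,m\ge0$ we have $G_c(q^{-m})=\mathbb E\,|\ker A|^n$, where $A$ is uniformly random in $\operatorname{Alt}_m(\mathfrak o/\pi^c)$.*
2. *We have $\zeta(s)=\mathcal G(T,q^{2n}T^{n+1})/(T;q)_{2n}$.*

Part 2 is (C) in a different notation. Part 1 proves it, and also explains why the terms of (B) factor completely. We never count lattices by symplectic type, and we need neither Hecke algebras nor hypergeometric summations.

No result of [SV] is assumed. We share with that paper four standard ingredients: the reduction to lattices from [GSS], Birkhoff's count of sublattices, an identity of Reiner, and a one-line recursion for $I_n$. For (A) we also use a textbook Hall–Littlewood identity. Proofs of all five are included.

Three devices are borrowed from elsewhere. Interpreting Dirichlet series at integers through random generation is familiar from Mann [Man]. The double count and the transposition in §2 are instances of Rossmann's arguments on average sizes of kernels [Ro1, Lemma 2.1], [Ro2]. The Schur complement step in §4 is standard for random $p$-adic matrices; compare [E].

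## 2. Proof of Theorem 2

Fix $c\ge0$ and put $R=\mathfrak o/\pi^c$.

Expand the geometric series in (1). The coefficient of $U^c$ is a sum over tuples $(d_0,\dots,d_n)$ of nonnegative integers with sum $c$, where $J$ is the support of the tuple. Substitute $\lambda_i=d_i+\dots+d_n$, and note that $x_r=\prod_{i=1}^rq^{n+1-i}$. This gives
$$G_c(T)=\sum_{c\ge\lambda_1\ge\dots\ge\lambda_n\ge0}\binom n{J(\lambda)}_{1/q}\,q^{\sum_i(n+1-i)\lambda_i}\,(T;q)_{k(\lambda)},\tag{2}$$
where $J(\lambda)=\{r\in[n-1]:\lambda_r>\lambda_{r+1}\}$ and $k(\lambda)$ is the number of nonzero parts.

### Step 1. The moment

Let $A=(a_{ij})$ be uniform in $\operatorname{Alt}_m(R)$. Since $|\ker A|^n$ counts the $m\times n$ matrices $V$ with $AV=0$,
$$\mathbb E\,|\ker A|^n=\sum_{V\in\operatorname{Mat}_{m\times n}(R)}\Pr(AV=0).\tag{3}$$
Sort the maps $V\colon R^n\to R^m$ by the isomorphism type $M_\lambda=\bigoplus_{i=1}^n\mathfrak o/\pi^{\lambda_i}$ of their image, and write $k=k(\lambda)$. Such a map is given by a kernel $N$ with $R^n/N\cong M_\lambda$ and an injection $R^n/N\to R^m$.

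*Kernels.* Their number is Birkhoff's
$$\binom n{J(\lambda)}_{1/q}\,q^{\sum_i(n+1-2i)\lambda_i}.$$
Indeed, their preimages in $\mathfrak o^n$ form the $\mathrm{GL}_n(\mathfrak o)$-orbit of $\bigoplus\pi^{\lambda_i}\mathfrak o$. The stabilizer consists of the invertible $g$ with $\pi^{\lambda_i-\lambda_j}\mid g_{ij}$ for $i<j$. These matrices are block triangular modulo $\pi$, and $\mathrm{GL}_d(\mathfrak o)$ has additive Haar measure $(q^{-1};q^{-1})_d$. So the stabilizer has index $\binom n{J(\lambda)}_{1/q}q^{\sum_{i<j}(\lambda_i-\lambda_j)}$, as claimed.

*Injections.* A homomorphism $M_\lambda\to R^m$ sends the $i$-th generator to $\pi^{c-\lambda_i}v_i$, with $v_i\in(\mathfrak o/\pi^{\lambda_i})^m$ arbitrary. It is injective exactly when it is injective on the socle, that is, when $v_1,\dots,v_k$ are linearly independent modulo $\pi$. So the number of injections is
$$q^{m\sum_i\lambda_i}\,(q^{-m};q)_k .$$
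This is also correct for $k>m$, when it is zero.

*The probability.* The law of $A$ is invariant under $A\mapsto g^{\mathsf T}Ag$ for $g\in\mathrm{GL}_m(R)$. By the Smith normal form, we may therefore assume that the image of $V$ is spanned by the vectors $\pi^{c-\lambda_i}e_i$ with $i\le k$. As $\lambda$ is weakly decreasing, $AV=0$ then says exactly that $\pi^{\lambda_i}\mid a_{ij}$ for all $i\le k$ and $i<j\le m$. Hence
$$\Pr(AV=0)=q^{-\sum_i(m-i)\lambda_i}.$$

The product of these three quantities is the term of (2) indexed by $\lambda$, evaluated at $T=q^{-m}$. By (3), this proves part 1.

### Step 2. Pairwise orthogonal vectors

Let $P_m$ be the probability that $m$ independent Haar-random vectors of $L$ are pairwise $\omega$-orthogonal modulo $\pi^c$. Write their reductions as the rows of $(V\,|\,W)$, with $V,W\in\operatorname{Mat}_{m\times n}(R)$. The condition is $WV^{\mathsf T}-VW^{\mathsf T}=0$.

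Fix $V$. For every $A\in\operatorname{Alt}_m(R)$ we have
$$\sum_{i<j}a_{ij}\,(WV^{\mathsf T}-VW^{\mathsf T})_{ij}=\sum_{i,j}a_{ij}(WV^{\mathsf T})_{ij}=\sum_{i,l}(AV)_{il}W_{il}.$$
So the linear maps $W\mapsto WV^{\mathsf T}-VW^{\mathsf T}$ and $A\mapsto AV$ have transposed matrices in the obvious bases. By the Smith normal form their images have the same size. They therefore vanish at a uniformly random point with the same probability. Averaging over the $q^{cmn}$ matrices $V$, and using (3) and part 1, we get
$$P_m=q^{-cmn}\,G_c(q^{-m}).\tag{4}$$

### Step 3. Lattices

For a sublattice $\Lambda\le L$ of finite index write $[L:\Lambda]=q^{e(\Lambda)}$, and put
$$F_c(T)=\sum_{\Lambda:\ \omega(\Lambda,\Lambda)\subseteq\pi^c\mathfrak o}T^{e(\Lambda)}.$$
Let $m\ge2n$. Almost surely, our $m$ random vectors generate a sublattice of finite index. They all lie in a given $\Lambda$ with probability $q^{-me(\Lambda)}$. Given this, they generate $\Lambda$ exactly when they span $\Lambda/\pi\Lambda$, which has probability $(q^{-m};q)_{2n}$. Hence
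$$P_m=(q^{-m};q)_{2n}\,F_c(q^{-m}).$$
In particular $F_c$ converges for $|T|\le q^{-2n}$. By (4), the analytic functions $(T;q)_{2n}F_c(T)$ and $T^{nc}G_c(T)$ agree at the points $q^{-m}$, $m\ge 2n$. These accumulate at $0$, so
$$F_c(T)=T^{nc}G_c(T)/(T;q)_{2n}.\tag{5}$$

### Step 4. Subalgebras

A finite-index submodule of $L\oplus\mathfrak o$ is specified by its projection $\Lambda\le L$, its intersection $\pi^c\mathfrak o$ with $\mathfrak o$, and one of the $q^{2nc}$ homomorphisms $\Lambda\to\mathfrak o/\pi^c$. Its index is $q^{c+e(\Lambda)}$. It is a subalgebra exactly when $\omega(\Lambda,\Lambda)\subseteq\pi^c\mathfrak o$. Thus $\zeta(s)=\sum_{c\ge0}(q^{2n}T)^cF_c(T)$, and (5) gives part 2. ∎

## 3. Proof of (C)

For $I\subseteq[n]_0$ write $I\cup\{n\}=\{i_1<i_2<\dots\}$. Reiner's identity ([Re]; see also [StV, Lemma 4.5]) states that
$$\sum_{g\in B_n,\ \operatorname{Des}(g)\subseteq I}Y^{\ell(g)}Z^{\operatorname{neg}(g)}=\binom nI_Y\prod_{j=i_1+1}^n(1+Y^jZ).\tag{6}$$

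We recall the reason. The elements on the left are the minimal coset representatives for the parabolic subgroup
$$\langle s_i:i\notin I\rangle=B_{i_1}\times S_{i_2-i_1}\times\cdots.$$
Length is additive in the resulting factorization of $B_n$ [BB, Prop. 2.4.4 and §8.1]. So is $\operatorname{neg}$, because the representatives are positive on $[i_1]$. For $I=\{n-1\}$ the representatives have $g(n)=n,\dots,1,-1,\dots,-n$, with lengths $0,1,\dots,2n-1$ respectively. By induction, $B_n$ has total weight $[n]_Y!\prod_{j\le n}(1+Y^jZ)$. Since $S_d$ has total weight $[d]_Y!$, dividing by the weight of the parabolic subgroup gives (6).

At $Y=q^{-1}$ and $Z=-q^nT$, the right side of (6) is $\binom nI_{1/q}(T;q)_{n-i_1}$. This is the coefficient attached to $J=n-I$ in (1). Put $X_i=x_{n-i}U$. Then
$$\mathcal G(T,U)=\sum_{g\in B_n}q^{-\ell(g)}(-q^nT)^{\operatorname{neg}(g)}\sum_{\operatorname{Des}(g)\subseteq I\subseteq[n]_0}\ \prod_{i\in I}\frac{X_i}{1-X_i}.$$
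The inner sum equals $\prod_{i\in\operatorname{Des}(g)}X_i\big/\prod_{i=0}^n(1-X_i)$. For $U=q^{2n}T^{n+1}$ we have $X_i=q^{\gamma_i}T^{n+1}$. So part 2 of Theorem 2 is (C). ∎

## 4. Proof of (B)

Pairing $J$ with $J\cup\{0\}$ in (1) extracts a factor $1/(1-U)$, so $\mathcal G\to0$ as $U\to\infty$. Also $x_0<x_1<\dots<x_n$. Hence there is a partial fraction expansion
$$\mathcal G(T,U)=\sum_{r=0}^n\frac{Q_r(T)}{1-x_rU},\qquad Q_r\in\mathbb Q[T],\quad\deg Q_r\le n.\tag{7}$$
We determine $Q_r$ by finding $n$ of its zeros.

**Lemma 3.** *For $m\ge0$, every pole of $\mathcal G(q^{-m},U)$ has the form $U=1/x_d$ with $0\le d\le m$ and $d\equiv m\pmod 2$.*

*Proof.* Let $c\ge1$ and let $A$ be uniform in $\operatorname{Alt}_m(\mathfrak o/\pi^c)$. Condition on the reduction of $A$ modulo $\pi$, and let $d$ be its corank. Alternating matrices over a field have even rank, so $d\equiv m\pmod2$. After a change of basis depending only on the reduction,
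$$A=\begin{pmatrix}A_1&A_2\\-A_2^{\mathsf T}&A_3\end{pmatrix},$$
with $A_1$ invertible, $A_3$ of size $d\times d$, and $A_2,A_3$ divisible by $\pi$.

The kernel of $A$ is isomorphic to that of the alternating matrix $A_3+A_2^{\mathsf T}A_1^{-1}A_2$. Given $A_1$ and $A_2$, this matrix is $\pi A'$ with $A'$ uniform in $\operatorname{Alt}_d(\mathfrak o/\pi^{c-1})$. Thus $|\ker A|=q^d|\ker A'|$.

Let $\rho_{m,d}$ be the probability of corank $d$; it does not depend on $c$. Part 1 of Theorem 2 now gives
$$\mathcal G(q^{-m},U)=1+U\sum_{d=m,\,m-2,\dots}\rho_{m,d}\,q^{nd}\,\mathcal G(q^{-d},U).$$
The coefficient for $d=m$ is $q^{-\binom m2}q^{nm}=x_m$. Move that term to the left and use induction on $m$. ∎

For $r\in[n]_0$ write
$$\{r,\ 2n+1-r\}=\{2a+1,\ 2b\}.\tag{8}$$
This is a bijection between $[n]_0$ and the pairs of integers $a,b\ge0$ with $a+b=n$. Moreover $x_d=x_r$ exactly when $d\in\{2a+1,2b\}$.

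By Lemma 3, $Q_r(q^{-m})=0$ for every odd $m<2a+1$ and every even $m<2b$, where $m\ge0$. These are $a+b=n$ distinct zeros. Therefore $Q_r$ is a constant multiple of
$$p_{a,b}(T)=(qT;q^2)_a\,(T;q^2)_b .$$

The polynomials $p_{n-b,b}$, for $0\le b\le n$, are linearly independent: $p_{n-b,b}(q^{-2j})$ is zero for $0\le j<b$ and nonzero for $j=b$. So the constants are determined by the single equation $\sum_rQ_r=\mathcal G(T,0)=1$.

To solve it, consider lattice paths from $(0,0)$ with unit steps east and north. Give the two steps leaving $(i,j)$ the weights
$$\text{east: }\ \frac1{1-z},\qquad\text{north: }\ \frac1{1-z^{-1}},\qquad\text{where }z=q^{2i+1-2j}.\tag{9}$$
The weight of a path is the product of the weights of its steps. Let $K_{a,b}$ be the total weight of the paths ending at $(a,b)$.

**Lemma 4.** *We have $\sum_{a+b=n}K_{a,b}\,p_{a,b}=1$. For all $a,b\ge0$,*
$$K_{a,b}=\frac{(q^{2b}-q^{2a+1})\,(q^2;q^2)_{a+b}}{(q;q)_{2a+1}\,(q;q)_{2b}}.$$

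*Proof.* Put $u=q^{2a+1}$ and $v=q^{2b}$. The steps leaving $(a,b)$ have weights $v/(v-u)$ and $u/(u-v)$. Since $p_{a+1,b}=(1-uT)p_{a,b}$ and $p_{a,b+1}=(1-vT)p_{a,b}$,
$$p_{a,b}=\frac v{v-u}\,p_{a+1,b}+\frac u{u-v}\,p_{a,b+1}.$$
Applying this $n$ times to $p_{0,0}=1$ proves the first claim.

The formula for $K_{a,b}$ holds at $(0,0)$. By induction on $a+b$, the paths arriving from $(a-1,b)$ and $(a,b-1)$ contribute
$$\frac{(q^2;q^2)_{a+b-1}}{(q;q)_{2a+1}(q;q)_{2b}}\Big[v(1-u)(1-u/q)-u(1-v)(1-v/q)\Big].$$
The first term vanishes if $a=0$ and the second if $b=0$, as they should. The bracket equals $(v-u)(1-uv/q)$, and $uv/q=q^{2(a+b)}$. ∎

Hence $Q_r=K_{a,b}\,p_{a,b}$. Since $x_r=q^{b(2a+1)}$, Theorem 2 and (7) give
$$\zeta(s)=\sum_{a+b=n}\frac{K_{a,b}}{1-q^{2n+b(2a+1)}T^{n+1}}\cdot\frac{p_{a,b}(T)}{(T;q)_{2n}}.\tag{10}$$

It remains to translate by (8). For either parity of $r$,
$$q^{2b}-q^{2a+1}=(-q)^r(1-q^{2n-2r+1}),\qquad (q;q)_{2a+1}(q;q)_{2b}=(q;q)_{2n-r+1}(q;q)_r.$$
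Also $(T;q)_{2n}/p_{a,b}$ is the product of $1-q^jT$ over those $j<2n$ that lie in $\{r,r+2,\dots\}$ or in $\{2n+1-r,\,2n+3-r,\dots\}$. This product is $(q^rT;q^2)_{n-r}(q^{2n-r}T;q)_r$. So (10) is (B). ∎

## 5. Proof of (A)

We use the classical Hall–Littlewood identity $\sum_\mu t^{\sum(i-1)\mu_i}P_\mu(y;t)=\prod_i(1-y_i)^{-1}$ [Mac, Ch. III, §4, Ex. 1]. We state and prove it directly in the form we need. For indeterminates $t$ and $y=(y_1,\dots,y_n)$ put
$$\Delta(y)=\prod_{i<j}\frac{y_i-ty_j}{y_i-y_j},\qquad Z_k=t^{\binom k2}y_1\cdots y_k,\qquad \mathcal S_nf=\frac1{[n]_t!}\sum_{\sigma\in S_n}\sigma(\Delta f),$$
where $\sigma$ permutes the $y_i$.

**Lemma 5.** *We have $\mathcal S_n1=1$ and $\mathcal S_n\,I_n(t;Z_1,\dots,Z_n)=\prod_{i=1}^n(1-y_i)^{-1}$.*

*Proof.* A symmetric rational function of $y$ whose denominator divides $\prod_{i<j}(y_i-y_j)$ is a polynomial in $y$. So $\sum_\sigma\sigma\Delta$ is a polynomial, homogeneous of degree $0$, and hence constant. Letting all $y_{i+1}/y_i\to0$ shows that it equals $\sum_\sigma t^{\operatorname{inv}(\sigma)}=[n]_t!$. This is the first claim.

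For $J\subseteq[n]$ put
$$\theta_J=t^{\binom{|J|}2}\prod_{i\in J}y_i\ \prod_{k\notin J}(1-y_k)\prod_{i\in J,\,k\notin J}\frac{y_i-ty_k}{y_i-y_k}.$$
For the same reason, $\sum_J\theta_J$ is a symmetric polynomial. For $J\subseteq[n-1]$, the terms of order $y_n$ in $\theta_J$ and $\theta_{J\cup\{n\}}$ cancel as $y_n\to\infty$, because $\binom{|J|}2+|J|=\binom{|J|+1}2$. So the sum is independent of $y_n$, and by symmetry it is constant. Scaling $y$ to $0$ gives $\sum_J\theta_J=1$.

Write $I_j=I_j(t;Z_1,\dots,Z_j)$, with $I_0=Z_0=1$. Sorting the subsets in the definition of $I_n$ by their largest element gives $I_n=\sum_{j=0}^n\binom nj_tZ_jI_j$. That is,
$$(1-Z_n)I_n=\sum_{j<n}\binom nj_tZ_jI_j.$$
Apply $\mathcal S_n$. In the $j$-th term, group the permutations by $J=\sigma([j])$. Use induction on $n$ for the variables in $J$, and the first claim for the remaining variables. The result is
$$(1-Z_n)\,\mathcal S_nI_n=\frac{\sum_{J\ne[n]}\theta_J}{\prod_i(1-y_i)}=\frac{1-Z_n}{\prod_i(1-y_i)},$$
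since $\theta_{[n]}=Z_n$. ∎

**The set $\mathcal W_n$ is the set of $n$-step paths of §4.** Label the east step from $(i,j)$ by $2j$, and the north step by $2i+1$. If $i+j=k-1$, these two labels sum to $2k-1$. One of them is the label of the preceding step, or $w_0=0$ at the origin. So the label sequences of the $n$-step paths are exactly the elements $w\in\mathcal W_n$.

Comparing with (9) shows that $C(w)$ is the weight of the path. Each step increases $j(2i+1)$ by its label, so $w_1+\dots+w_n=b(2a+1)$ for a path ending at $(a,b)$. The denominator in (A) is then $1-q^{2n+b(2a+1)}T^{n+1}$. By (10), it suffices to prove that for $a+b=n$,
$$\sum_{w\text{ ending at }(a,b)}C(w)\,I_n\big(q^{-2};X_1(w),\dots,X_n(w)\big)=K_{a,b}\,\frac{p_{a,b}(T)}{(T;q)_{2n}}.\tag{11}$$

**Proof of (11).** Apply Lemma 5 with $t=q^{-2}$ to the $n$ distinct values
$$\xi_i=q^{2n-2i}T\quad(1\le i\le a),\qquad \eta_j=q^{2n+1-2j}T\quad(1\le j\le b).$$
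They satisfy $\prod_i(1-\xi_i)\prod_j(1-\eta_j)=(T;q)_{2n}/p_{a,b}(T)$.

We have $\xi_{i+1}=t\xi_i$ and $\eta_{j+1}=t\eta_j$. So an ordering $y$ of these values has $\Delta(y)=0$ unless it is a shuffle of $(\xi_1,\dots,\xi_a)$ and $(\eta_1,\dots,\eta_b)$. Reading $\xi$ as east and $\eta$ as north identifies the shuffles with the paths $w$ ending at $(a,b)$. Under this identification $y_k=q^{w_k+2(n-k)}T$, and therefore $Z_k=X_k(w)$.

We claim that $\Delta(y)/C(w)$ is the same for all these paths. It is enough to compare two paths that differ by swapping consecutive east and north steps starting at a point $(i,j)$. Put $z=q^{2i+1-2j}=\eta_{j+1}/\xi_{i+1}$. The only factors that change are the following.

| order | factor of $\Delta(y)$ | factors of $C(w)$ |
|---|---|---|
| east, north | $\dfrac{1-tz}{1-z}$ | $\dfrac1{(1-z)(1-t/z)}$ |
| north, east | $\dfrac{1-t/z}{1-1/z}$ | $\dfrac1{(1-1/z)(1-tz)}$ |

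In both rows the quotient is $(1-tz)(1-t/z)$, which proves the claim.

Over these paths, $\Delta(y)$ sums to $[n]_t!$ and $C(w)$ sums to $K_{a,b}$. Hence $C(w)=K_{a,b}\,\Delta(y)/[n]_t!$. The left side of (11) is therefore $K_{a,b}\,\mathcal S_nI_n$, and Lemma 5 gives (11). This proves (A) and completes the proof of Theorem 1. ∎
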